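\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\ZZ}{\widetilde{\mathcal Z}}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Prob}{\mathrm{Prob}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Trace}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theo]{Definition}

\title{Boundary limits of the six-vertex model with DWBC:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

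\begin{document}
\maketitle

\begin{abstract}
Gorin and Liechty found the limit of the first rows of the six-vertex model with Domain Wall Boundary Conditions in a growing square. It is the GUE-corners process for $\Delta<1$, the stochastic six-vertex model for $\Delta>1$, and the infinite Mallows permutation for $c=0$. We give short proofs of all three theorems, for all the weights they cover and with the explicit constants. For $\Delta<1$, one inequality between Gram determinants and the Schwarz lemma replace the Riemann--Hilbert and steepest descent analysis. For $\Delta>1$, including $c=0$, the model is a bridge of a positive recurrent Markov chain, and no determinant is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivations}

A configuration of the six-vertex model is a set of occupied edges of the square lattice, which we view as up-right paths. Each vertex must have one of the following types, listed by their occupied edges.
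\begin{center}
\small
\begin{tabular}{l|cccccc}
Type & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
Edges & none & all & left, right & bottom, top & left, top & bottom, right\\
Symmetric weight & $a$ & $a$ & $b$ & $b$ & $c$ & $c$\\
Stochastic weight & $1$ & $1$ & $b_1$ & $b_2$ & $1-b_1$ & $1-b_2$
\end{tabular}
\end{center}
We work in the square $\{1,\dots,n\}^2$ with \emph{Domain Wall Boundary Conditions} (DWBC): the boundary edges on the left and on top are occupied, and the other boundary edges are empty. The probability of a configuration is proportional to the product of the symmetric weights of its vertices. The behavior for large $n$ depends on
$$
\Delta=\frac{a^2+b^2-c^2}{2ab}.
$$

Random matrices were found near the boundary of the square by Johansson and Nordenstam \cite{JN} for $\Delta=0$ (see also \cite{GN}), and by Gorin and Panova \cite{GP} and Gorin \cite{G} for $a=b=c$. Gorin and Liechty \cite{GL} then determined the boundary limit for every $\Delta\ne1$. Theirs is the only proof in this generality that we know of. It requires Riemann--Hilbert asymptotics for four families of orthogonal polynomials, building on \cite{BB,BF,BL10}, followed by a steepest descent analysis of contour integrals. The purpose of this paper is to prove the same theorems without either step.

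\subsection{Main results}

The three theorems below are due to Gorin and Liechty \cite[Section 1.2]{GL}. Our contribution is their proofs.

\begin{definition}\label{Def_triangle}
Let $\lambda^k=(\lambda^k_1<\dots<\lambda^k_k)$ list the columns in which the vertical edge above row $k$ is occupied, with rows counted from the bottom. This identifies configurations with \emph{monotone triangles}: integer arrays with strictly increasing rows, which interlace, $\lambda_i^{k+1}\le\lambda_i^k\le\lambda_{i+1}^{k+1}$, and end with $\lambda^n=(1,\dots,n)$.
\end{definition}

\begin{definition}
Take an infinite matrix $X$ with independent entries distributed as $\mathcal N(0,1)+\ii\mathcal N(0,1)$, and let $g_1^k\le\dots\le g_k^k$ be the eigenvalues of the top-left $k\times k$ corner of $\frac12(X+X^*)$. The array $(g_i^k)$ is the \emph{GUE-corners process}.
\end{definition}

\begin{theo}\label{Th_GUE}
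Suppose that $a,b,c>0$ and $\Delta<1$. With the constants $\m$ and $\s>0$ of \eqref{eq_constants}, the finite-dimensional distributions of the array
$$
\left(\frac{\lambda_i^k-\m n}{\s\sqrt n}\right)_{1\le i\le k}
$$
converge as $n\to\infty$ to those of $(g_i^k)_{1\le i\le k}$.
\end{theo}

For $\Delta>1$ the limit is the \emph{stochastic six-vertex model} \cite{GS,BCG} in the quadrant $\Z_{>0}^2$. A path enters each row from the left and none enters from below. The vertices are sampled one after another: once the left and bottom edges of a vertex are known, its type is chosen with probability equal to its stochastic weight.

\begin{theo}\label{Th_stoch}
Suppose that $a>b>0$, $c>0$ and $\Delta>1$. Let $b_1<b_2$ be the roots of
\begin{equation}\label{eq_roots}
a^2x^2-(a^2+b^2-c^2)x+b^2=0.
\end{equation}
As $n\to\infty$, the finite-dimensional distributions of $(\lambda_i^k)$ converge to those of the array $(\mu_i^k)$ of occupied vertical edges in the stochastic six-vertex model with parameters $b_1,b_2$.
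\end{theo}

The measure at $c=0$ is defined as the limit $c\to0$ with $n$ fixed. For $0<q<1$, the \emph{$q$-shuffle} of \cite{GO} is the random sequence $\tau(1),\tau(2),\dots$ in which $\tau(k)$ is the $\zeta_k$-th smallest positive integer not used before. Here the $\zeta_k$ are independent and $\Prob(\zeta_k=l)=(1-q)q^{l-1}$ for $l\ge1$.

\begin{theo}\label{Th_Mallows}
Suppose that $a>b>0$ and $c=0$, and put $q=b^2/a^2$. As $n\to\infty$, the finite-dimensional distributions of $(\lambda_i^k)$ converge to those of the array whose $k$-th row is the increasing rearrangement of $\tau(1),\dots,\tau(k)$.
\end{theo}

Reflecting the square in a vertical line and complementing its horizontal edges exchanges $a$ and $b$. Hence, the last two theorems also describe the case $a<b$.

\subsection{An outline of the proofs}

For Theorem \ref{Th_GUE} we start, as in \cite{GL}, from the Izergin--Korepin formula for the partition function $\ZZ_n(\xi_1,\dots,\xi_k)$ with $k$ perturbed rows, normalized to equal $1$ at the origin. Section \ref{Sec_partition} states the estimate we need. The first observation is that it is enough to prove an \emph{upper bound}
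\begin{equation}\label{eq_upper}
|\ZZ_n(\xi_1,\dots,\xi_k)|\le K\prod_{j=1}^k|\Psi(\xi_j)|^n
\end{equation}
in a fixed complex neighborhood of the origin, with $\Psi$ holomorphic and $\Psi(0)=1$. The Schwarz lemma turns this bound into an asymptotic formula on the scale $n^{-1/2}$.

We prove \eqref{eq_upper} in Section \ref{Sec_Gram}. The Cauchy--Schwarz inequality bounds the determinant in $\ZZ_n$ by a ratio of two $n\times n$ Gram determinants that share $n-k$ vectors. If the underlying measure is changed by a bounded factor, then this ratio changes by a factor \emph{bounded independently of $n$}. We can therefore pass to the weight $1/\cosh(\gamma x)$, for which the determinants are products.

Comparison with a solvable weight has been used for this model before. Bleher and Liechty \cite{BL09} compared the ferroelectric weight with the Meixner weight, and Colomo and Pronko \cite{CP04} factored a Meixner--Pollaczek determinant out of the partition function. The closest work is that of Liao and Zhang \cite{LZ} on the Airy line ensemble at the arctic curve. They perturb one row and one column, compare the weight $w$ with an explicit $w^{\rm ref}$, and obtain an estimate of the same form as our Theorem \ref{Th_Z}. Their argument uses the bound $|w-w^{\rm ref}|\le \mathrm{const}\cdot(w^{\rm ref})^2$ and assumes $c\ge\max(a,b)$, which forces $\Delta\le\frac12$; see \cite[Sections 1.1 and 1.5]{LZ}. Our Lemma \ref{Lem_Gram} only needs the ratio of the weights to be bounded above and below. It covers all $\Delta<1$ and any number of rows at once.

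Section \ref{Sec_GUE} follows the plan of \cite{GP,G}: the increments of the row sums become independent Gaussians, and the Gibbs property then identifies the limit. We give full proofs, including a shorter argument for tightness.

Section \ref{Sec_ferro} proves Theorems \ref{Th_stoch} and \ref{Th_Mallows}, using only the vertex count of Lemma \ref{Lem_count}. Seen from a frame moving along the diagonal, the stochastic model is a Markov chain on partitions, and DWBC condition it to return to its starting point. The chain has a stationary probability measure, so this conditioning is forgotten as $n\to\infty$. The stationary measure is a form of the blocking measure studied by Lin \cite{Lin}; see also \cite{DH}.

Besides textbook material, we use three classical facts: the Izergin--Korepin formula, the determinant evaluations of Cauchy and Frobenius, and the law of the corners of a Hermitian matrix with uniformly random eigenvectors. Each is stated where it is needed. Throughout, $K$ denotes a constant that depends only on $a,b,c,k$ and may change between formulas.

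\section{Inhomogeneous partition functions}\label{Sec_partition}

In Sections \ref{Sec_partition}--\ref{Sec_GUE} we assume that $\Delta<1$.

\subsection{Izergin--Korepin determinant}

Up to a common factor, the weights can be written as $a=a(t)$, $b=b(t)$ and $c$, where
$$
a(u)=h(\gamma-u),\qquad b(u)=h(\gamma+u),\qquad c=h(2\gamma),\qquad |t|<\gamma.
$$
The function $h$ depends on the phase. We put $\omega=\frac{\pi}{2\gamma}$ and list $h$ together with two auxiliary functions $S$ and $C$.
\begin{itemize}
\item {\bf Disordered phase}, $|\Delta|<1$: $h(u)=\sin u$ and $\gamma<\frac\pi2$; $S(u)=\sin\omega u$, $C(u)=\cos\omega u$.
\item {\bf Boundary phase}, $\Delta=-1$: $h(u)=u$; $S(u)=\sin\omega u$, $C(u)=\cos\omega u$.
\item {\bf Antiferroelectric phase}, $\Delta<-1$: $h(u)=\sinh u$; $S(u)=\vartheta_1(\omega u)$, $C(u)=\vartheta_2(\omega u)$.
\end{itemize}
Here $\vartheta_1,\dots,\vartheta_4$ are the Jacobi theta functions \cite[Chapter XXI]{WW} with nome $e^{-\pi\omega}$, so that their quasi-periods are $\pi$ and $\ii\pi\omega$.

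Let $\mathcal Z_n(u_1,\dots,u_n;v_1,\dots,v_n)$ be the sum of the weights of all configurations with DWBC, when the vertex in row $i$ and column $j$ uses the weights $a(t+u_i+v_j)$, $b(t+u_i+v_j)$, $c$.

\begin{theo}[\cite{I,ICK}]
With $\phi(u)=\frac{c}{a(u)b(u)}$, we have
\begin{equation}\label{eq_IK}
\mathcal Z_n(u;v)=\frac{\prod_{i,j}a(t+u_i+v_j)\,b(t+u_i+v_j)}{\prod_{i<j}h(u_j-u_i)\,h(v_j-v_i)}\det\bigl[\phi(t+u_i+v_j)\bigr]_{i,j=1}^n.
\end{equation}
\end{theo}

As Zinn-Justin \cite{ZJ} observed, $\phi(u)=\int e^{ux}\rho(\dd x)$ in the strip $|\Re u|<\gamma$, where in the three phases, respectively,
\begin{equation}\label{eq_rho}
\rho=\frac{e^{-\gamma|x|}-e^{-(\pi-\gamma)|x|}}{1-e^{-\pi|x|}}\,\dd x,\qquad
\rho=e^{-\gamma|x|}\,\dd x,\qquad
\rho=\sum_{x\in2\Z}2e^{-\gamma|x|}\delta_x.
\end{equation}
To check this, write $\phi(u)=\frac{h'}{h}(\gamma+u)+\frac{h'}{h}(\gamma-u)$ and use the partial fraction expansion of $\cot$ or the geometric series for $\coth$.

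\subsection{Normalized partition functions}

For $\xi\in\mathbb C^k$ and $n\ge k$, put $\|\xi\|=\max_j|\xi_j|$ and
$$
\ZZ_n(\xi)=\frac{\mathcal Z_n(\xi_1,\dots,\xi_k,0^{n-k};\,0^n)}{\mathcal Z_n(0^n;\,0^n)}.
$$
The following functions are holomorphic near $w=0$, real for real $w$, and equal to $1$ at $w=0$:
$$
\hat a(w)=\frac{a(t+w)}{a(t)},\qquad \hat b(w)=\frac{b(t+w)}{b(t)},\qquad
\Phi(w)=\frac{S(w)}{wS'(0)}\,\frac{C(t)}{C(t+w)},
$$
$$
\Psi(w)=\hat a(w)\,\hat b(w)\,\frac{w}{h(w)}\,\Phi(w).
$$

\begin{theo}\label{Th_Z}
For each $k$ there are $\delta,K>0$ such that, for all $n\ge k$ and all $\xi\in\mathbb C^k$ with $\|\xi\|<\delta$,
$$
\biggl|\ZZ_n(\xi)\prod_{j=1}^k\Psi(\xi_j)^{-n}-1\biggr|\le K\|\xi\|.
$$
\end{theo}

For $k=1$ the exponential growth rate was computed in the physics literature \cite{CP10,CPZ}. On the scale $\|\xi\|=O(n^{-1/2})$ the error is $O(n^{-1/2})$, as in the expansions of \cite[Section 2.2]{GL}.

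\section{Theorem \ref{Th_Z} through Gram determinants}\label{Sec_Gram}

\subsection{Comparison of two measures}

Let $\nu$ be a positive measure on $\R$ with infinite support, whose Laplace transform $\phi_\nu(u)=\int e^{ux}\nu(\dd x)$ converges for $|\Re u|<\gamma$. All complex parameters in this subsection have modulus less than $(\gamma-|t|)/2$. For $u,v\in\mathbb C^n$ and $\xi,\eta\in\mathbb C^k$ define
$$
D_n^\nu(u;v)=\frac{\det[\phi_\nu(t+u_i+v_j)]_{i,j=1}^n}{\prod_{i<j}(u_j-u_i)(v_j-v_i)},\qquad
R_n^\nu(\xi;\eta)=\frac{D_n^\nu(0^{n-k},\xi;\,0^{n-k},\eta)}{D_n^\nu(0^n;0^n)}.
$$
The function $D^\nu_n$ extends holomorphically to coinciding arguments, and it is symmetric in $u$ and in $v$. The next proof shows, in particular, that $D_n^\nu(0^n;0^n)>0$.

\begin{lem}\label{Lem_Gram}
If two such measures satisfy $M^{-1}\nu_0\le\nu\le M\nu_0$, then for all $n\ge k$
$$
|R_n^\nu(\xi;0^k)|^2\le R_n^\nu(\xi;\bar\xi)\le M^{2k}R_n^{\nu_0}(\xi;\bar\xi).
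$$
\end{lem}

\begin{proof}
We use the scalar product $\langle f,g\rangle=\int f\bar g\,e^{tx}\nu(\dd x)$. Put $u=(0^{n-k},\xi)$, and let $f_i(x)$ be the divided difference of $w\mapsto e^{wx}$ at the nodes $u_1,\dots,u_i$. Let $e_i(x)=x^{i-1}/(i-1)!$ be the divided difference with all $i$ nodes at $0$. Then
\begin{equation}\label{eq_shared}
f_i=e_i\qquad\text{for } i\le n-k.
\end{equation}
Dividing a determinant by the two Vandermonde products amounts to taking divided differences in its rows and columns. Hence,
$$
D_n^\nu(u;0^n)=\det[\langle f_i,e_j\rangle],\qquad
D_n^\nu(u;\bar u)=\det[\langle f_i,f_j\rangle],\qquad
D_n^\nu(0^n;0^n)=\det[\langle e_i,e_j\rangle]>0.
$$
The first claim is now the Cauchy--Schwarz inequality for $f_1\wedge\dots\wedge f_n$ and $e_1\wedge\dots\wedge e_n$.

A Gram determinant is the product of the squared distances from each vector to the span of the preceding ones. By \eqref{eq_shared}, the first $n-k$ factors cancel in the ratio, leaving
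$$
R_n^\nu(\xi;\bar\xi)=\prod_{i=n-k+1}^n\frac{\dist^2\bigl(f_i,\spn(f_1,\dots,f_{i-1})\bigr)}{\dist^2\bigl(e_i,\spn(e_1,\dots,e_{i-1})\bigr)}.
$$
Each of these $2k$ squared distances is the minimum of $\int|g|^2e^{tx}\nu(\dd x)$ over a set of functions $g$ that does not depend on $\nu$. It therefore changes by a factor between $M^{-1}$ and $M$ when $\nu$ is replaced by $\nu_0$.
\end{proof}

\subsection{A solvable measure}

We take
$$
\rho_0=\frac{\dd x}{\cosh\gamma x}\quad\text{for }-1\le\Delta<1,\qquad\qquad
\rho_0=\sum_{x\in2\Z}\frac{\delta_x}{\cosh\gamma x}\quad\text{for }\Delta<-1.
$$
By \eqref{eq_rho}, the density $\dd\rho/\dd\rho_0$ is given by a positive continuous function with positive finite limits at $\pm\infty$. Thus, for some $M$,
\begin{equation}\label{eq_comparable}
M^{-1}\rho_0\le\rho\le M\rho_0.
\end{equation}

\begin{lem}\label{Lem_product}
Put $\Theta_n(w)=1$ if $\Delta\ge-1$, and $\Theta_n(w)=\vartheta_4(\omega w+n\omega(\gamma+t))$ if $\Delta<-1$. Up to a nonzero factor independent of $u$ and $v$, the determinant $\det[\phi_{\rho_0}(t+u_i+v_j)]_{i,j=1}^n$ equals
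$$
\Theta_n\Bigl(\sum_{i}(u_i+v_i)\Bigr)\,\frac{\prod_{i<j}S(u_j-u_i)\,S(v_j-v_i)}{\prod_{i,j}C(t+u_i+v_j)}.
$$
\end{lem}

\begin{proof}
Set $x_i=\frac\pi2+\omega(t+u_i)$ and $y_j=\omega v_j$. For $\Delta\ge-1$ we have the standard integral $\phi_{\rho_0}(u)=2\omega/\cos\omega u$, and the claim is Cauchy's evaluation
$$
\det\left[\frac1{\sin(x_i+y_j)}\right]=\frac{\prod_{i<j}\sin(x_j-x_i)\sin(y_j-y_i)}{\prod_{i,j}\sin(x_i+y_j)}.
$$

For $\Delta<-1$, the same integral and Poisson summation give
$$
\phi_{\rho_0}(u)=\sum_{l\in\Z}\frac{\omega}{\cos(z+\ii\pi\omega l)}=\mathrm{const}\cdot\frac{\vartheta_3(z)}{\vartheta_2(z)},\qquad z=\omega u.
$$
For the last equality, note that both functions of $z$ have period $\ii\pi\omega$, change sign under $z\mapsto z+\pi$, and have only one pole modulo these shifts, a simple one at $\frac\pi2$. Once the residues are matched, the difference is constant by Liouville's theorem, and it is zero because of the sign change.

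Frobenius' evaluation \cite{F} states that, whenever $\vartheta_1(\eta)\neq0$,
$$
\det\left[\frac{\vartheta_1(x_i+y_j+\eta)}{\vartheta_1(x_i+y_j)\,\vartheta_1(\eta)}\right]
=\frac{\vartheta_1\bigl(\eta+\sum_i(x_i+y_i)\bigr)}{\vartheta_1(\eta)}\,
\frac{\prod_{i<j}\vartheta_1(x_j-x_i)\,\vartheta_1(y_j-y_i)}{\prod_{i,j}\vartheta_1(x_i+y_j)}.
$$
Choose $\eta=\ii\pi\omega/2$, so that $\vartheta_1(z+\eta)/\vartheta_1(\eta)=e^{-\ii z}\vartheta_4(z)/\vartheta_4(0)$. The exponential factors on the two sides cancel. Since $\vartheta_4(z+\frac\pi2)=\vartheta_3(z)$ and $\vartheta_1(z+\frac\pi2)=\vartheta_2(z)$, what remains is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Z}]
Lemma \ref{Lem_product} gives
$$
R_n^{\rho_0}(\xi;\bar\xi)=\prod_{j=1}^k|\Phi(\xi_j)|^{2(n-k)}\cdot
\frac{\Theta_n\bigl(2\Re\sum_j\xi_j\bigr)}{\Theta_n(0)}
\prod_{1\le i<j\le k}\left|\frac{S(\xi_j-\xi_i)}{(\xi_j-\xi_i)S'(0)}\right|^2
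\prod_{i,j=1}^k\frac{C(t)}{C(t+\xi_i+\bar\xi_j)}.
$$
The function $\vartheta_4$ is positive and periodic on $\R$, so the ratio of the two values of $\Theta_n$ is bounded uniformly in $n$. The last two products do not depend on $n$. Hence, for a small $\delta>0$, Lemma \ref{Lem_Gram} and \eqref{eq_comparable} yield
$$
|R_n^\rho(\xi;0^k)|\le K\prod_{j=1}^k|\Phi(\xi_j)|^{n},\qquad \|\xi\|<\delta.
$$
On the other hand, \eqref{eq_IK} says that
$$
\ZZ_n(\xi)=R_n^\rho(\xi;0^k)\prod_{j=1}^k\left[\bigl(\hat a(\xi_j)\hat b(\xi_j)\bigr)^n\left(\frac{\xi_j}{h(\xi_j)}\right)^{n-k}\right]\prod_{1\le i<j\le k}\frac{\xi_j-\xi_i}{h(\xi_j-\xi_i)}.
$$
Decreasing $\delta$ if necessary, we get \eqref{eq_upper}. Thus, the holomorphic functions $\ZZ_n(\xi)\prod_j\Psi(\xi_j)^{-n}-1$ are bounded in the polydisc $\|\xi\|<\delta$, uniformly in $n$. They vanish at the origin, and the Schwarz lemma on each complex line through the origin finishes the proof.
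\end{proof}

\section{Proof of Theorem \ref{Th_GUE}}\label{Sec_GUE}

Put $p=\frac{h'}{h}(\gamma+t)$ and $r=\frac{h'}{h}(\gamma-t)$, so that $p+r=\phi(t)>0$. The constants in Theorem \ref{Th_GUE} are
\begin{equation}\label{eq_constants}
\m=\frac{p-C'(t)/C(t)}{p+r},\qquad
\s^2=\frac1{(p+r)^2}\left(\frac{2h'''(0)}3+\frac{S'''(0)}{3S'(0)}-\frac{C''(t)}{C(t)}\right)-\m(1-\m).
\end{equation}
For example, $a=b=c$ corresponds to $\gamma=\frac\pi3$, $t=0$ and gives $\m=\frac12$, $\s^2=\frac38$, in agreement with \cite{G}. Appendix \ref{App} checks that \eqref{eq_constants} are the constants of \cite{GL}.

\subsection{Row sums and their generating function}

Let $d_j=\sum_i\lambda_i^j-\sum_i\lambda_i^{j-1}$, and let $N_l^j$ be the number of vertices of Type $l$ in row $j$.

\begin{lem}\label{Lem_count}
We have $N_2^j=\#\{i:\lambda_i^{j-1}=\lambda_i^j\}$, $N_4^j=\#\{i:\lambda_i^{j-1}=\lambda_{i+1}^j\}$, and
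\begin{equation}\label{eq_conservation}
N_3^j-N_4^j=d_j-j,\qquad N_5^j-N_6^j=1.
\end{equation}
The numbers of vertices of weights $a$, $b$ and $c$ in row $j$ are, respectively,
\begin{equation}\label{eq_ABC}
A_j=n-d_j-j+1+2N_2^j,\qquad B_j=d_j-j+2N_4^j,\qquad 2j-1-2N_2^j-2N_4^j.
\end{equation}
\end{lem}

\begin{proof}
The left edge of the vertex in column $x$ carries $1+\#\{i:\lambda_i^{j-1}<x\}-\#\{i:\lambda_i^j<x\}$ paths. This is $1$ if $x=\lambda_i^{j-1}=\lambda_i^j$ and $0$ if $x=\lambda_i^{j-1}=\lambda_{i+1}^j$, which gives $N_2^j$ and $N_4^j$. Its sum over $1\le x\le n$ is $d_j$. Counting occupied left, top and bottom edges, we get
$$
N_2^j+N_3^j+N_5^j=d_j,\qquad N_2^j+N_4^j+N_5^j=j,\qquad N_2^j+N_4^j+N_6^j=j-1,
$$
and the remaining formulas follow.
\end{proof}

The next proof derives a central limit theorem from an analytic growth rate, in the spirit of Bryc \cite{Bryc}. The positivity of $\s^2$ is obtained by an argument of the kind introduced by Marcinkiewicz \cite{Mar}.

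\begin{prop}\label{Prop_CLT}
We have $\s^2>0$. For each $k$, the variables $\frac{d_j-\m n}{\s\sqrt n}$, $1\le j\le k$, converge jointly in distribution to independent standard Gaussians.
\end{prop}

\begin{proof}
{\bf Step 1.} Put $z(w)=\ln(\hat b(w)/\hat a(w))$ and $L(w)=\ln(\Psi(w)/\hat a(w))$. Since $z'(0)=p+r>0$, there is a function $\Lambda$, holomorphic near $0$ and real for real arguments, such that $\Lambda(z(w))=L(w)$. By definition,
$$
\ZZ_n(\xi)=\E\prod_{j=1}^k\hat a(\xi_j)^{A_j}\,\hat b(\xi_j)^{B_j}.
$$
By \eqref{eq_ABC}, the exponents $A_j$ and $B_j$ differ from $n-d_j$ and $d_j$ by at most $k$. For small real $\xi$ all the factors are positive, so replacing the exponents changes the expectation by a factor $1+O(\|\xi\|)$. Hence, Theorem \ref{Th_Z} gives, uniformly in $n$ and in small real $z_1,\dots,z_k$,
\begin{equation}\label{eq_Laplace}
\E\exp\Bigl(\sum_{j=1}^kz_jd_j\Bigr)=\exp\Bigl(n\sum_{j=1}^k\Lambda(z_j)\Bigr)\bigl(1+O(\|z\|)\bigr).
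\end{equation}
For $k=1$ this also holds for small complex $z_1$, because $A_1=n-d_1$ and $B_1=d_1-1$ exactly.

\smallskip
{\bf Step 2.} Put $T=-C'(t)/C(t)$. Using $h''=h'''(0)\,h$, we find $z''(0)=r^2-p^2$ and
$$
L'(0)=p+T,\qquad L''(0)=\frac{2h'''(0)}3+\frac{S'''(0)}{3S'(0)}-\frac{C''(t)}{C(t)}+T^2-p^2.
$$
Therefore, $\Lambda'(0)=\m$. Substituting $T=\m(p+r)-p$, we also get
$$
\Lambda''(0)=\frac{L''(0)-\m(r^2-p^2)}{(p+r)^2}=\s^2.
$$

{\bf Step 3.} We show that $\Lambda''(0)>0$. First, $\Lambda$ is not linear. Otherwise, by analytic continuation, the identity
$$
\hat b(w)\,\frac{S(w)}{S'(0)h(w)}\,\frac{C(t)}{C(t+w)}=\left(\frac{\hat b(w)}{\hat a(w)}\right)^{\m}
$$
would hold on the whole interval $-\gamma<t+w<\gamma$. The ratio $S/h$ is finite and nonzero on $(-2\gamma,2\gamma)$, and $C$ has simple zeros at $\pm\gamma$. As $t+w\to-\gamma$, the left side has a finite nonzero limit, which forces $\m=0$. But the left side is unbounded as $t+w\to\gamma$, a contradiction.

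Thus, $\Lambda(z)=\m z+\theta z^l+O(z^{l+1})$ with $l\ge2$ and real $\theta\ne0$. The inequality $|\E e^{zd_1}|\le\E e^{(\Re z)d_1}$ and \eqref{eq_Laplace} imply, as $n\to\infty$, that $\Re\Lambda(z)\le\Lambda(\Re z)$ near $0$. Sending $z\to0$ along the ray of argument $\varphi$, we get
$$
\theta\cos l\varphi\le\theta\cos^l\varphi.
$$
The choice $\varphi=\pi/l$ shows that $\theta>0$. The choice $\varphi=2\pi/l$ then shows that $l=2$. Hence, $\s^2=2\theta>0$.

\smallskip
{\bf Step 4.} Take $z_j=y_j/(\s\sqrt n)$ in \eqref{eq_Laplace}, with fixed real $y_j$. The joint Laplace transform of the rescaled variables converges to $\exp(\frac12\sum_jy_j^2)$, and the proposition follows.
\end{proof}

\subsection{The Gibbs property and the limit}

Fix $k$. The sum $d_1+\dots+d_k$ is determined by $\lambda^k$. Hence, by \eqref{eq_ABC}, the conditional law of $(\lambda^1,\dots,\lambda^{k-1})$ given $\lambda^k$ assigns to each interlacing integer array with strictly increasing rows a probability proportional to
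\begin{equation}\label{eq_Gibbs}
\prod_{j=2}^k\left(\frac ac\right)^{2N_2^j}\left(\frac bc\right)^{2N_4^j}.
\end{equation}
We use two features of this weight. It lies between two positive constants, and it depends only on which interlacing inequalities are equalities. \emph{Rescaling} an array means applying $x\mapsto\frac{x-\m n}{\s\sqrt n}$ to its entries.

\begin{lem}\label{Lem_tight}
The rescaled arrays $(\lambda^1,\dots,\lambda^k)$ are tight as $n\to\infty$.
\end{lem}

\begin{proof}
Fix $j<k$ and condition on all entries of the first $k$ rows except $\lambda_j^j$. The possible values of $\lambda_j^j$ form an interval $I$ of integers with right endpoint $\lambda_{j+1}^{j+1}$. By \eqref{eq_Gibbs}, each value has conditional probability at most $K/|I|$. Since $d_j-\lambda_j^j$ is fixed by the conditioning, for every $M\ge1$ we have
$$
\Prob\bigl(|I|>M^2\sqrt n\bigr)\le\Prob\bigl(|d_j-\m n|>M\sqrt n\bigr)+K\,\frac{2M\sqrt n+1}{M^2\sqrt n}.
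$$
By Proposition \ref{Prop_CLT}, $|I|/\sqrt n$ is tight, and hence so is $(\lambda_{j+1}^{j+1}-\lambda_j^j)/\sqrt n$. The same argument applies to $(\lambda_1^j-\lambda_1^{j+1})/\sqrt n$. Starting from $\lambda_1^1=d_1$ and summing over $j$, we see that the rescaled $\lambda_1^k$ and $\lambda_k^k$ are tight. All other entries lie between these two.
\end{proof}

For $y=(y_1\le\dots\le y_k)$, let $\mathcal O_y$ be the joint law of the eigenvalues of the top-left corners of $U\diag(y)U^*$, where $U$ is a Haar-distributed unitary matrix. This law is weakly continuous in $y$. If the $y_i$ are distinct, then $\mathcal O_y$ is the uniform measure on the polytope $P_y$ of real interlacing arrays $(x_i^j)_{1\le i\le j\le k}$ with $x^k=y$; see \cite[Proposition 4.7]{Bar}. A statement like the next one is also used in \cite{G,GL}. We prove it for all $y$, including those with ties.

\begin{lem}\label{Lem_Gibbs}
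Suppose that the rescalings of strictly increasing integer $k$-tuples $\nu^{(n)}$ converge to $y$. Then the rescaled measures \eqref{eq_Gibbs} with top row $\nu^{(n)}$ converge weakly to $\mathcal O_y$.
\end{lem}

\begin{proof}
Call the entry $x_i^j$ \emph{pinned} if $y_i=y_{i+k-j}$, and \emph{free} otherwise. Interlacing gives $x_i^k\le x_i^j\le x_{i+k-j}^k$. Hence, pinned entries are constant on $P_y$, and in the rescaled arrays they converge uniformly to these constants. If there are no free entries, then we are done.

Otherwise, view $P_y$ as a polytope in the free coordinates. It has positive volume. Indeed, consider the array in which $x_i^j$ is the average of $y_i,\dots,y_{i+k-j}$. If $x_i^j$ is free, then $x_i^{j+1}<x_i^j<x_{i+1}^{j+1}$. If $x_i^j$ is pinned, then so are $x_i^{j+1}$ and $x_{i+1}^{j+1}$. Thus, every interlacing inequality involving a free entry is strict for this array. Let $\mathcal U_y$ be the uniform probability measure on $P_y$.

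Now condition the $n$-th measure on any possible values of the pinned entries. The free entries then lie on a lattice whose mesh tends to $0$, in a polytope whose defining inequalities converge to those of $P_y$. A lattice point satisfying these inequalities strictly gives an array with strictly increasing rows, because $x_i^j\le x_i^{j-1}\le x_{i+1}^j$. All such points have the same weight \eqref{eq_Gibbs}. The other lattice points of the polytope lie on finitely many hyperplanes, so they form a vanishing fraction, and their weights are bounded. By convergence of Riemann sums, the conditional laws converge to $\mathcal U_y$. This holds for every sequence of pinned values, so the convergence is uniform in these values, and we can average over them.

The same argument with Lebesgue measure in place of the lattice shows that $\mathcal O_{y'}\to\mathcal U_y$ when $y'\to y$ through tuples with distinct coordinates. Hence, $\mathcal U_y=\mathcal O_y$.
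\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_GUE}]
We finish as in \cite{G}. By Lemma \ref{Lem_tight}, it is enough to identify the limit along a subsequence on which the rescaled $\lambda^k$ converges in distribution to a random vector $Y$. By Skorokhod's representation and Lemma \ref{Lem_Gibbs}, the first $k$ rescaled rows converge to the eigenvalues of the corners of $H=U\diag(Y)U^*$, where $U$ is Haar-distributed and independent of $Y$.

The entry $H_{jj}$ is the difference of the traces of two consecutive corners. Thus, Proposition \ref{Prop_CLT} shows that $H_{11},\dots,H_{kk}$ are independent standard Gaussians. The law of $H$ is invariant under unitary conjugation. Therefore, for every Hermitian matrix $Q$ with eigenvalues $q_1,\dots,q_k$,
$$
\E\exp\bigl(\ii\Tr(QH)\bigr)=\E\exp\Bigl(\ii\sum_jq_jH_{jj}\Bigr)=\exp\bigl(-\tfrac12\Tr Q^2\bigr).
$$
This is the characteristic function of the $k\times k$ corner of $\frac12(X+X^*)$.
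\end{proof}

\section{Proofs of Theorems \ref{Th_stoch} and \ref{Th_Mallows}}\label{Sec_ferro}

We treat the two theorems together, so let $a>b>0$, $c\ge0$ and $\Delta>1$. The roots of \eqref{eq_roots} are positive and distinct, and they satisfy
\begin{equation}\label{eq_Vieta}
b_1b_2=\frac{b^2}{a^2}<1,\qquad(1-b_1)(1-b_2)=\frac{c^2}{a^2}\ge0.
\end{equation}
Hence, $0<b_1<b_2\le1$. Put $\kappa=b_1/b_2<1$.

Encode a partition $\alpha=(\alpha_1\ge\alpha_2\ge\dots\ge0)$ of size $|\alpha|=\sum_i\alpha_i$ by the set $V(\alpha)=\{\alpha_i-i+1:i\ge1\}$. The transposed partition $\alpha'$ then has $V(\alpha')=\Z\setminus(1-V(\alpha))$. Consider rows of vertices indexed by $\Z$, with only Type 2 far to the left and only Type 1 far to the right. At most one such row has its occupied bottom edges at $V(\alpha)$ and its occupied top edges at $V(\beta)+1$. Let $\mathsf P(\alpha,\beta)$ be the product of its stochastic weights, or $0$ if there is no such row. Sampling a row from left to right shows that $\sum_\beta\mathsf P(\alpha,\beta)=1$; the last path turns up almost surely because $b_1<1$.

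Extend the stochastic six-vertex model by filling the columns $x\le0$ with vertices of Type 2. The occupied edges above row $j$ are then at $V(\alpha^j)+j$, where
$$
\alpha^j=(\mu_j^j-j,\ \dots,\ \mu_2^j-2,\ \mu_1^j-1).
$$
Thus, $\alpha^0=\varnothing,\alpha^1,\alpha^2,\dots$ is a Markov chain with transition matrix $\mathsf P$.

\begin{lem}\label{Lem_bridge}
The law of $(\lambda^1,\dots,\lambda^n)$ is that of $(\mu^1,\dots,\mu^n)$ conditioned on $\alpha^n=\varnothing$.
\end{lem}

\begin{proof}
The condition $\alpha^n=\varnothing$ says that $\mu^n=(1,\dots,n)$, that is, the first $n$ rows form a configuration with DWBC. Let $N_l=\sum_jN_l^j$. Summing \eqref{eq_conservation} over $j$ gives $N_3=N_4$ and $N_5=N_6+n$. The symmetric and stochastic weights of the configuration are therefore
$$
a^{n^2-n}c^n\left(\frac{b^2}{a^2}\right)^{N_4}\left(\frac{c^2}{a^2}\right)^{N_6}
\qquad\text{and}\qquad
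(1-b_1)^n\,(b_1b_2)^{N_4}\bigl((1-b_1)(1-b_2)\bigr)^{N_6}.
$$
They are proportional by \eqref{eq_Vieta}. For $c=0$, drop the factor $c^n$ and then send $c\to0$.
\end{proof}

\begin{lem}\label{Lem_chain}
The chain $\mathsf P$ is irreducible and aperiodic, and it has a stationary probability measure proportional to $\kappa^{|\alpha|}$.
\end{lem}

\begin{proof}
Consider a row leading from $\alpha$ to $\beta$, with $N_l$ vertices of Type $l$. Cutting it off far to the left and to the right and applying \eqref{eq_conservation}, we get $N_3-N_4=|\beta|-|\alpha|$. Rotate the row by $180^\circ$ about the vertex $x=1$, and exchange occupied and empty edges. The result is a row leading from $\beta'$ to $\alpha'$. This involution exchanges Type 1 with Type 2 and Type 3 with Type 4, and it preserves Types 5 and 6. It therefore multiplies the weight by $\kappa^{N_4-N_3}$, so that
$$
\kappa^{|\alpha|}\,\mathsf P(\alpha,\beta)=\kappa^{|\beta|}\,\mathsf P(\beta',\alpha').
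$$
Summing over $\alpha$ proves that $\kappa^{|\alpha|}$ is stationary. Its total mass $\prod_{j\ge1}(1-\kappa^j)^{-1}$ is finite and it charges every state, so all states are recurrent.

From any $\alpha$ there is a row of positive weight with one vertex of Type 5, at the leftmost point outside $V(\alpha)$, and with no vertices of Types 3 and 6. This step deletes the first column of the Young diagram of $\alpha$. Hence, every state leads to $\varnothing$, and by recurrence it communicates with $\varnothing$. Finally, $\mathsf P(\varnothing,\varnothing)=1-b_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_stoch}]
Fix values $\nu^1,\dots,\nu^k$ of the first $k$ rows, and let $\alpha=(\nu_k^k-k,\dots,\nu_1^k-1)$. By Lemma \ref{Lem_bridge} and the Markov property,
$$
\Prob(\lambda^1=\nu^1,\dots,\lambda^k=\nu^k)=\Prob(\mu^1=\nu^1,\dots,\mu^k=\nu^k)\cdot\frac{\mathsf P^{n-k}(\alpha,\varnothing)}{\mathsf P^n(\varnothing,\varnothing)}.
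$$
By Lemma \ref{Lem_chain} and the convergence theorem for countable Markov chains, the numerator and the denominator both tend to $\prod_{j\ge1}(1-\kappa^j)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th_Mallows}]
The previous proof applies at $c=0$, where $b_1=q$ and $b_2=1$. It remains to describe $(\mu_i^k)$. Type 6 does not occur, so an occupied column stays occupied. In each row, the horizontal segment starting at the left boundary crosses every occupied column it meets, and it stops at each empty one with probability $1-q$. Row $k$ thus adds the $\zeta_k$-th smallest empty column, with independent geometric $\zeta_k$. This is the $q$-shuffle.
\end{proof}

\appendix
\section{Matching the constants}\label{App}

Here we compare \eqref{eq_constants} with the formulas of \cite[Section 6.2]{GL}. With $T=-C'(t)/C(t)$, the expression $\m=\frac{p+T}{p+r}$ is the one given there, and $(p+r)^2\,\m(1-\m)=(p+T)(r-T)$. For $-1\le\Delta<1$ we have $T=\omega\tan\omega t$ and
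$$
(p+r)^2\s^2=\frac{2h'''(0)}3+\frac{\pi^2}{6\gamma^2}-(p+T)(r-T),
$$
which is the formula of \cite{GL} in both phases.

For $\Delta<-1$, put $E_l=\vartheta_l'/\vartheta_l$, $\chi=\vartheta_1'''(0)/\vartheta_1'(0)$ and $w=\omega(\gamma+t)/2$. Then $C(t)=\vartheta_1(2w)$. The quantity $(p+r)^2\s^2-\frac23+pr+T(r-p)$ equals
$$
\frac{\omega^2}{3}\bigl(\chi-3E_1'(2w)\bigr)\quad\text{in \eqref{eq_constants}},\qquad\qquad
\frac{\omega^2}{3}\Bigl(\sum_{l=1}^4E_l(w)^2-E_1(2w)^2\Bigr)\quad\text{in \cite{GL}}.
$$
We therefore need the identity
$$
\sum_{l=1}^4E_l(w)^2-E_1(2w)^2+3E_1'(2w)=\chi.
$$
The duplication formula gives $2E_1(2w)=\sum_lE_l(w)$. A shift of $w$ by $\pi/2$ or by $\ii\pi\omega/2$ permutes the $E_l(w)$ and adds the same constant to each of them, so it preserves the left side. Modulo these shifts, the only possible pole is $w=0$. There $E_1(w)=\frac1w+\frac\chi3w+O(w^3)$, while $E_2,E_3,E_4$ vanish, so the left side is $\chi+O(w^2)$. The identity follows from Liouville's theorem.

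\end{document}
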